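\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cR}{\mathcal R}

\title{Diffusion, viscosity and universal relaxation\\ in inhomogeneous holographic crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A charged crystal dissipates through an incoherent conductivity, a phonon diffusivity, a coefficient that mixes the two, and a viscosity tensor. We express all four tensors through one Stokes problem on the horizon of a static black brane that breaks translations spontaneously. The dimension, the lattice, the strength of the modulation and the strain are arbitrary. We then prove an inequality for this Stokes problem and use it to determine when the phonons relax into the heat current. In a strained crystal they do so up to a relative error of order $sT\sqrt{1+\Lambda}$, where $\Lambda$ measures the modulation of the horizon charge. In homogeneous models $\Lambda=0$, so the entropy production bound is saturated at low temperature for every dynamical exponent, and not only for $z>2$. For unstrained crystals we give a two-sided criterion. It shows that the bound is as far from saturation as possible when the horizon becomes uniform.
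\end{abstract}

\tableofcontents

\section{Introduction}

The first order transport coefficients of a translation invariant holographic plasma can be read off from a black hole horizon. This is well known for the shear viscosity \cite{PSS,IL}, and it also holds for the bulk viscosity once the horizon is known as a function of the thermodynamic parameters \cite{EO}. When translations are broken explicitly, the horizon still fixes the dc conductivities, now through a forced Stokes flow \cite{DG15,BDG}.

Spontaneous breaking adds phonons to the hydrodynamic variables \cite{DGHK,AJ,BG}. The incoherent conductivity $\sigma_o$ is then accompanied by a phonon diffusivity $X$ and a mixed coefficient $\gamma_1$, and the second law requires $\gamma_1^2\le\sigma_oX$. Amoretti, Are\'an, Gout\'eraux and Musso \cite{AAGM} computed these coefficients in a homogeneous, isotropic model in two spatial dimensions. They concluded that the bound is saturated at low temperature when the dynamical exponent obeys $z>2$ and no deformation is too irrelevant. They attributed this to relaxation of the phonons into the heat current (see also \cite{AAGM18}). They left open the extension to inhomogeneous states, and the question of why the mechanism seemed absent in the remaining phases.

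The homogeneous computation has since been extended to include momentum relaxation \cite{DMPZ} and magnetic fields \cite{AABM}. Less is known for inhomogeneous states. A horizon formula for $\sigma_o$ was found in \cite{DGGZ,GJP}. Andrade and Krikun \cite{AK} extracted $\sigma_o$, $\gamma_1$ and $X$ for weakly pinned unidirectional density waves by matching an effective theory to horizon dc conductivities, neglecting strain. They saw no saturation. The horizon formul\ae\ for viscosities that we know of \cite{EO,RS,JST,HRS,DKP} all require a homogeneous metric.

Our first goal is to obtain the dissipative coefficients of a general static crystal directly from the bulk equations, without pinning. Section \ref{sec:hydro} defines them and section \ref{sec:model} states the model and our assumptions. The results, derived in section \ref{sec:horizon}, are \eqref{gamma} and \eqref{X} for the phonon coefficients and \eqref{eta} for the full viscosity tensor.

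Our second goal, in section \ref{sec:bound}, is to settle when universal relaxation occurs. The main result is the inequality \eqref{main}, valid at any temperature. It removes the restrictions on $z$ and on irrelevant deformations found in \cite{AAGM}. Together with \eqref{twosided}, it identifies background strain as the reason for saturation in that model. Section \ref{sec:stripes} gives closed expressions for stripes, and two appendices contain technical steps.

Several tools are borrowed. The symplectic current was used to compute transport in homogeneous backgrounds in \cite{DKP}, and its horizon flux was studied in \cite{HW}. Variational principles for horizon flows go back to \cite{Lucas,GLS}. The freedom to boost a dc solution was explained in \cite{DGGZ}.

\section{Review of crystal hydrodynamics}\label{sec:hydro}

Consider a relativistic theory in $d\ge2$ spatial dimensions, in a periodic, time reversal invariant state at temperature $T$ and chemical potential $\mu$. We write $\oint$ for the average over a unit cell. The averaged energy, charge and entropy densities are $\epsilon,\rho,s$, and the averaged stress is $\tau^{ij}$. Define
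\begin{equation}
w=sT+\mu\rho\,,\qquad \chi=\epsilon+\tau=w+P\,,\qquad m=\chi-\mu\rho=sT+P\,.
\end{equation}
Here $\chi$, $m$ and $P$ are commuting symmetric $d\times d$ matrices. The momentum susceptibility $\chi$ is taken to be positive, and $m$ is the $\chi_{\pi j_q}$ of \cite{AAGM}. The matrix $P$ is the lattice pressure \cite{AJ}. It vanishes if the lattice minimizes the free energy \cite{DG13}, and otherwise we call the crystal strained. In the model of \cite{AAGM}, $P=k^2I_Y>0$.

The phonon is the displacement of the pattern formed by scalar expectation values $\langle O_A(x)\rangle$. Choose periodic weights with $\oint W^{iA}\partial_j\langle O_A\rangle=\delta^i_j$ and set $\varphi^i=-\oint W^{iA}\delta\langle O_A\rangle$. A source $s_\varphi$ for the phonon is then the scalar source $-s_{\varphi i}W^{iA}$. The weights will drop out of the results.

We also apply a uniform electric field $E$, thermal gradient $\zeta=-\nabla T/T$ and strain rate $e_{ij}$, through
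\begin{equation}\label{sources}
\partial_t\delta A_i=-\hat E_i\,,\qquad \hat E\equiv E-\mu\zeta\,,\qquad \partial_t\delta g_{ti}=-\zeta_i\,,\qquad \partial_t\delta g_{ij}=2e_{ij}\,.
\end{equation}
Let $J$ be the averaged electric current, $\pi^i=-\oint T^i{}_t$ the averaged energy current and $Q=\pi-\mu J$ the heat current. The momentum Ward identity is $\partial_t\oint T^t{}_i=\rho\hat E_i+s_{\varphi i}$. Since $\pi^i=\oint T^t{}_i-\chi^{ij}\delta g_{tj}$, it becomes
\begin{equation}\label{ward}
\partial_t\pi=\rho E+m\zeta+s_\varphi\,.
\end{equation}

For $e=0$ and sources proportional to $e^{-i\omega t}$, the diffusivities are defined by
\begin{equation}\label{kubo}
\begin{split}
J-\rho\chi^{-1}\pi&=\sigma_o\hat E+\gamma_1s_\varphi+O(\omega)\,,\\
\dot\varphi-\chi^{-1}\pi&=\gamma_1^{\,T}\hat E+Xs_\varphi+O(\omega)\,.
\end{split}
\end{equation}
The thermal gradient enters only through $\hat E$. Indeed $\delta g_{ti}$ can be removed by a time dependent translation, which shifts $(J,\pi,\dot\varphi)$ by $(\rho u,\chi u,u)$ for some $u(t)$ and leaves the left hand sides unchanged. At $\zeta=0$, \eqref{kubo} is the tensor version of the Kubo formul\ae\ of \cite{AAGM}. When only $e$ is applied, the viscosity is defined by
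\begin{equation}\label{kuboeta}
\delta\oint\sqrt{-g}\,T^{ij}=-\Big[\frac i\omega C^{ijkl}+\eta^{ijkl}+O(\omega)\Big]e_{kl}\,,
\end{equation}
where $C$ contains elastic moduli and contact terms. We have used the Onsager relations, which also make $\sigma_o$ and $X$ symmetric and give $\eta^{ijkl}=\eta^{klij}$. If the crystal has a center of inversion, tensors of odd rank vanish and there are no other first order dissipative coefficients.

Universal relaxation \cite{AAGM18,AAGM} is the statement that $\dot\varphi$ may be replaced by $Q/m$ in the Kubo formul\ae. Along one axis it gives
\begin{equation}\label{universal}
\mu\gamma_1\simeq-mX\,,\qquad \mu^2\sigma_o\simeq m^2X\,,\qquad \Upsilon\equiv1-\frac{\gamma_1^2}{\sigma_oX}\simeq0\,.
\end{equation}
The entropy bound is $\Upsilon\ge0$. We say that it is saturated when $\Upsilon\to0$. Unlike the difference $\sigma_oX-\gamma_1^2$, the quantity $\Upsilon$ does not depend on how $J$ and $\varphi$ are normalized.

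\section{Holographic model}\label{sec:model}

\subsection{Setup}

We take gravity coupled to a gauge field and any number of neutral scalars,
\begin{equation}\label{action}
S=\int d^{d+2}x\sqrt{-g}\Big[R-\frac12G_{AB}(\phi)\,\partial\phi^A\!\cdot\partial\phi^B-\mathcal V(\phi)-\frac14Z(\phi)F^2\Big],
\end{equation}
with $G_{AB}$ and $Z$ positive. The background is a static, electrically charged, asymptotically AdS black brane with a connected planar horizon and $T>0$. No boundary source breaks translations. The fields are periodic in $x^i$, except that scalars with a shift symmetry may wind. This includes the model of \cite{AAGM}, where $\phi^A=(\phi,\psi_I)$ and $\psi_I=kx^I$. Static inhomogeneous density waves in theories of this type were studied in \cite{DG13b,Withers}.

We use a time coordinate $v$ that equals $t$ near the boundary and is ingoing near the horizon $r=0$. There the metric, perturbed or not, can be written as
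\begin{equation}\label{GN}
ds^2=-U\,dv^2+2\,dv\,dr+h_{ij}(dx^i-V^idv)(dx^j-V^jdv)\,,\qquad U=2\kappa r+O(r^2)\,,
\end{equation}
with $r$ increasing outwards. The horizon is generated by $\ell=\partial_v+V^i\partial_i$. On it we define
\begin{equation}
\begin{gathered}
K_{ij}=\tfrac12(\partial_v+\mathcal L_V)h_{ij}\,,\qquad \Omega_i=\tfrac12h_{ij}\partial_rV^j\,,\qquad \Pi^A=\ell^a\partial_a\phi^A\,,\\
\cE_i=F_{ia}\ell^a\,,\qquad n=ZF_{ra}\ell^a\,.
\end{gathered}
\end{equation}
Horizon indices are contracted with $h_{ij}$ and $G_{AB}$, $\nabla$ is the connection of $h$, and $K=K^i{}_i$. In the static background we can take $V$, $\Omega$ and $A_v$ to vanish on the horizon. So do $K_{ij}$, $\Pi$, $\cE$ and $F_{ij}$, and
\begin{equation}
\kappa=2\pi T\,,\qquad s=4\pi\oint\sqrt h\,,\qquad \rho=\oint\sqrt h\,n\,.
\end{equation}

The Raychaudhuri equation, the radial Maxwell equation and the Damour equation $(\mathcal L_\ell+K)\Omega_i-\partial_i(\kappa+K)+\nabla^jK_{ij}=R_{ai}\ell^a$ (see e.g.\ \cite{GJ}) linearize to
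\begin{gather}
(\partial_v-\kappa)K=0\,,\qquad \partial_v(\sqrt h\,n)+\partial_i\big[\sqrt h\,(nV^i+Z\cE^i)\big]=0\,,\label{c1}\\
2\partial_v\Omega_i-2\partial_i(\delta\kappa+K)+2\nabla^jK_{ij}=\Pi_A\partial_i\phi^A-n\cE_i\,.\label{c2}
\end{gather}

\subsection{Assumptions}

\begin{enumerate}
\item[(i)] The background lies in a smooth family of static solutions. Up to translations, the family is labelled by the entropy and charge per cell and by the size and shape of the cell.
\item[(ii)] The crystal is visible at the horizon: no Killing vector of $h$ preserves both $\phi^A$ and $n$. Section \ref{sec:stripes} treats the case of an unbroken direction.
\item[(iii)] There are no gapless modes besides the hydrodynamic ones. Precisely, the ingoing periodic response to the sources of section \ref{sec:hydro} is meromorphic at $\omega=0$. Moreover, every regular, periodic, source-free perturbation that is polynomial in $v$ is, up to gauge, a combination of a translation, a boost and a change of $s$ and $\rho$.
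\end{enumerate}
An assumption like (iii) underlies any identification of a dc solution with a Kubo formula. It excludes critical points and additional Goldstone bosons.

By (i), a constant symmetric tensor $e_{ij}$ defines a static perturbation $\delta_e$, the \emph{adiabatic strain}. It changes the boundary metric by $2e_{ij}$ while keeping fixed the coordinate periods and the entropy and charge per cell:
\begin{equation}\label{adiabatic}
\oint\delta_e\sqrt h=\oint\delta_e(\sqrt h\,n)=0\,.
\end{equation}
It is an equilibrium quantity, obtained by comparing neighboring black branes.

\section{Diffusivities and viscosities from horizon data}\label{sec:horizon}

\subsection{The horizon flow}

Take constant $E,\zeta,e$, and use the phonon source to cancel the net force in \eqref{ward}:
\begin{equation}\label{balance}
s_\varphi=-\rho E-m\zeta\,.
\end{equation}
Nothing is lost by this choice, because $\hat E$ and $s_\varphi$ remain arbitrary:
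\begin{equation}\label{inverse}
E=\chi^{-1}(m\hat E-\mu s_\varphi)\,,\qquad \zeta=-\chi^{-1}(\rho\hat E+s_\varphi)\,.
\end{equation}

Let $\delta_0$ be the sum of three static periodic solutions: the adiabatic strain $\delta_e$, the Lie derivative of the background along $(\zeta\cdot x)\partial_v$, and the flat connection $\delta A=-E_idx^i$. In appendix \ref{app:dc} we show that the low frequency response, viewed from the rest frame of the crystal, is a regular periodic solution
\begin{equation}\label{dc}
\Psi=v\,\delta_0+\delta_1\,,\qquad \partial_v\delta_1=0\,,
\end{equation}
that leaves the entropy and charge per cell unchanged. For $e=0$ its averaged boundary currents are the $\omega\to0$ limits of $J-\rho\dot\varphi$ and $Q-m\dot\varphi$. For $E=\zeta=0$ its averaged stress perturbation is $-(Ct+\eta)e$.

On the horizon, $\delta_e$ changes $h$, $\phi$, $n$ and the constant $\kappa$. The shift $v\to v+\zeta\cdot x$ gives $\delta_0\Omega_i=\kappa\zeta_i$, because $\nabla_a\ell^b=(\kappa\,dv+\Omega)_a\ell^b$ along a Killing horizon. Writing $\nu=\delta_1A_v$ and $\varpi=2\delta_1\kappa$, the solution $\Psi$ therefore has the time independent horizon data
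\begin{equation}\label{data}
K_{ij}=\tfrac12\delta_eh_{ij}+\nabla_{(i}V_{j)}\,,\qquad \Pi^A=\delta_e\phi^A+V^i\partial_i\phi^A\,,\qquad \cE_i=E_i+\partial_i\nu\,.
\end{equation}
Define the horizon currents $J_H^i=\sqrt h\,(nV^i+Z\cE^i)$ and $Q_H^i=4\pi T\sqrt h\,V^i$. The first equation in \eqref{c1} forces $K=0$, and the constraints become
\begin{gather}
\partial_i(\sqrt h\,V^i)=-\delta_e\sqrt h\,,\qquad \partial_iJ^i_H=-\delta_e(\sqrt h\,n)\,,\label{cons}\\
-2\nabla^jK_{ij}+\Pi_A\partial_i\phi^A+\partial_i\varpi=4\pi T\zeta_i+n\cE_i\,.\label{stokes}
\end{gather}
This is a closed system for periodic $V,\nu,\varpi$. For $e=0$ it is the Stokes problem of \cite{DG15,BDG}. The new terms describe entropy and charge being redistributed within the cell as the crystal deforms.

On triples $(K_{ij},\Pi^A,\cE_i)$ we use the inner product
\begin{equation}\label{norm}
\langle\Psi,\Psi'\rangle=\oint\sqrt h\,\big(2K^{ij}K'_{ij}+\Pi^A\Pi'_A+Z\cE^i\cE'_i\big)\,,\qquad \cD=\|\Psi\|^2\,,
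\end{equation}
denoting a flow and its triple by the same letter. Call a pair $(V,\cE)$ \emph{admissible} if it obeys \eqref{cons}. Here $\cE$ is any periodic one-form, and $K_{ij}$ and $\Pi$ are given by \eqref{data}. Let $\Psi$ be a solution and let $\Psi'$ be admissible with $e=0$. Contract \eqref{stokes} with $V'$, integrate by parts, and add $\oint\sqrt hZ\cE\cdot\cE'$ to both sides. The terms with $\varpi$ and $\nu$ drop out, leaving
\begin{equation}\label{recip}
\langle\Psi,\Psi'\rangle=E\cdot\oint J_H'+\zeta\cdot\oint Q_H'\,.
\end{equation}
Hence the solutions are the minimizers of $\cD-2E\cdot\oint J_H-2\zeta\cdot\oint Q_H$ among admissible pairs, with $\varpi$ and $\nu$ as Lagrange multipliers.

There is exactly one minimizer. Admissible pairs exist by \eqref{adiabatic}. An admissible pair with $e=0$ and $\cD=0$ is a Killing vector preserving $\phi$ and $n$, which (ii) excludes. Korn's inequality on the compact cell then makes $\cD$ coercive.

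For $e=0$ the solution defines the horizon conductivities of \cite{DG15},
\begin{equation}\label{LH}
\cD=E\cdot\sigma_HE+2T\,E\cdot\alpha_H\zeta+T\,\zeta\cdot\bar\kappa_H\zeta\,.
\end{equation}

\subsection{From the horizon to the boundary}

The symplectic current of two linearized solutions is conserved, bilinear and antisymmetric. For the pair $(\delta_0,\Psi)$ it is independent of $v$, because its $v$ derivative is the current of $(\delta_0,\delta_0)$. Its radial component, averaged over the cell, is therefore independent of $r$. If the radial boundary term in $\delta S$ is $\sum p\,\delta q$, this flux is
\begin{equation}\label{flux}
\cP=\oint\sum\big(\delta_0p\;\delta_\Psi q-\delta_\Psi p\;\delta_0q\big)\,.
\end{equation}
Adding a total variation to $\sum p\,\delta q$ does not change $\cP$. Neither does adding a tangential total derivative, by periodicity and the same argument for $v$ independence. In particular, we may use the renormalized action at the boundary.

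Appendix \ref{app:flux} evaluates both ends. At the boundary,
\begin{equation}\label{Pbdy}
\cP=\begin{cases}\hat E\cdot\sigma_o\hat E+2\hat E\cdot\gamma_1s_\varphi+s_\varphi\cdot Xs_\varphi&\text{if }e=0\,,\\ \eta^{ijkl}e_{ij}e_{kl}&\text{if }E=\zeta=0\,.\end{cases}
\end{equation}
At the horizon,
\begin{equation}\label{Phor}
\cP=\oint\Big[\sqrt h\,\big(K^{ij}\delta_eh_{ij}+\Pi_A\delta_e\phi^A\big)-\varpi\,\delta_e\sqrt h+\nu\,\delta_e(\sqrt h\,n)+\zeta\cdot Q_H+E\cdot J_H\Big].
\end{equation}
By \eqref{cons} and an integration by parts, the last four terms equal
\begin{equation}
\oint\sqrt h\,\big[V^i(4\pi T\zeta_i+n\cE_i-\partial_i\varpi)+Z\cE^2\big]
=\oint\sqrt h\,\big[2K^{ij}\nabla_iV_j+\Pi_AV^i\partial_i\phi^A+Z\cE^2\big]\,,
\end{equation}
where the second form uses \eqref{stokes}. Adding the first two terms and using \eqref{data}, we find
\begin{equation}\label{PD}
\cP=\cD\,.
\end{equation}

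Substituting \eqref{inverse} into \eqref{LH} and comparing with \eqref{Pbdy} now gives
\begin{align}
\chi\,\sigma_o\,\chi&=m\sigma_Hm-\rho T(m\alpha_H+\alpha_H^Tm)+\rho^2T\bar\kappa_H\,,\label{sigma}\\
\chi\,\gamma_1\,\chi&=-\mu\,m\sigma_H-Tm\alpha_H+\mu\rho T\alpha_H^T+\rho T\bar\kappa_H\,,\label{gamma}\\
\chi\,X\,\chi&=\mu^2\sigma_H+\mu T(\alpha_H+\alpha_H^T)+T\bar\kappa_H\,.\label{X}
\end{align}
Setting $E=\zeta=0$ instead gives the viscosity tensor,
\begin{equation}\label{eta}
\eta^{ijkl}e_{ij}e_{kl}=\min_{V,\,\cE}\oint\sqrt h\,\Big[2\big|\tfrac12\delta_eh_{ij}+\nabla_{(i}V_{j)}\big|^2+\big|\delta_e\phi+V^i\partial_i\phi\big|^2+Z|\cE|^2\Big]\,,
\end{equation}
where the minimum is over pairs obeying \eqref{cons}. A change of horizon coordinates along the equilibrium family is absorbed by a shift of $V$, so \eqref{eta} is unambiguous. Any admissible pair gives an upper bound on the viscosity.

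\subsection{Comparison with known cases}

Equation \eqref{sigma} is the result of \cite{DGGZ}. For one direction and $P=0$, inverting \eqref{sigma}--\eqref{X} gives the weak pinning limit of the effective theory relations used in \cite{AK}, up to the sign convention for $\gamma_1$.

In the model of \cite{AAGM} the flow is uniform. With $c=4\pi/(sk^2Y_h)$ one finds $\sigma_H=Z_h+\rho^2c$, $T\alpha_H=\rho sTc$ and $T\bar\kappa_H=(sT)^2c$. Then
\begin{equation}\label{homog}
\chi^2\sigma_o=m^2Z_h+\rho^2P^2c\,,\quad \chi^2\gamma_1=-\mu mZ_h-\rho Pwc\,,\quad \chi^2X=\mu^2Z_h+w^2c\,,
\end{equation}
which are the three expressions of that paper. For shear strain, $V=\cE=0$ is the minimizer in \eqref{eta}. This gives $4\pi\eta/s$ as the square of the horizon value of the static shear perturbation, as in \cite{HRS,AAGM}. For the dilation of a homogeneous fluid only the scalar term survives, and \eqref{eta} reduces to the bulk viscosity $\frac s{4\pi}|s\partial_s\phi+\rho\partial_\rho\phi|^2$ of \cite{EO}.

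\section{Entropy bound and universal relaxation}\label{sec:bound}

\subsection{An inequality for horizon flows}

In this section $e=0$. For constant covectors $a$ and $b$, let $\Psi_Q(a)$ be the flow with $(E,\zeta)=(0,a/sT)$, and let $\Psi_I(b)$ be the flow with $(E,\zeta)=(b,-\rho b/sT)$. A general flow is
\begin{equation}\label{split}
\Psi=\Psi_I(E)+\Psi_Q(\rho E+sT\zeta)\,,\qquad \|\Psi_Q(a)\|^2=\frac{a\cdot T\bar\kappa_Ha}{(sT)^2}\,.
\end{equation}
On a homogeneous horizon the two terms are orthogonal. We now bound the angle between them in general.

Let $\bar n=4\pi\rho/s$. Since $\oint\sqrt h\,(n-\bar n)=0$, there is a periodic function $f$, unique up to a constant, with $\nabla_i(Z\nabla^if)=n-\bar n$. Define
\begin{equation}\label{Lambda}
\Lambda=\max_x\Big[\Big(2-\frac2d+G^{AB}\partial_A\ln Z\,\partial_B\ln Z\Big)\,Z\,|\nabla f|^2\Big]\,.
\end{equation}
This number depends only on the equilibrium horizon, and it vanishes when $n$ is constant.

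Let $y$ be the solution of $\nabla_i(Z\nabla^iy)=0$ with $y-b\cdot x$ periodic. Split
\begin{equation}
\Psi_I(b)=\cA+\cB\,,\qquad \cA=(0,0,dy)\,.
\end{equation}
The triple $\cA$ is orthogonal to every triple whose $\cE$ is the gradient of a periodic function. It is therefore orthogonal to $\cB$ and to $\Psi_Q(a)$.

Now take any solution $\Psi$. Its currents are conserved, so in \eqref{recip} we may replace $b$ by $dy$:
\begin{equation}
\langle\Psi_I(b),\Psi\rangle=\oint\Big(J_H^i-\frac\rho{sT}Q_H^i\Big)\partial_iy=\oint\sqrt h\,(n-\bar n)\,V\!\cdot\!\nabla y+\langle\cA,\Psi\rangle\,.
\end{equation}
By the definition of $f$, it follows that
\begin{equation}\label{B1}
\langle\cB,\Psi\rangle=-\oint\sqrt h\,Z\,\nabla f\cdot\nabla(V\!\cdot\!\nabla y)\,.
\end{equation}
Because $V$ is divergence free, $\oint\sqrt h\,\mathcal L_V(Zh^{ij}\partial_if\partial_jy)=0$. Expand this with the Leibniz rule. The term containing $\mathcal L_Vf$ vanishes by the equation for $y$. The term containing $\mathcal L_Vy$ is minus the right hand side of \eqref{B1}. In the remaining terms $\mathcal L_VZ=\Pi^A\partial_AZ$ and $\mathcal L_Vh^{ij}=-2K^{ij}$. Thus
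\begin{equation}\label{B2}
\langle\cB,\Psi\rangle=\oint\sqrt h\,Z\Big[\Pi^A\partial_A\ln Z\;\nabla f\cdot\nabla y-2K^{ij}\partial_if\,\partial_jy\Big]\,.
\end{equation}
The velocity now appears only through $K_{ij}$ and $\Pi$, which are controlled by the dissipation. This matters because $V$ itself can be arbitrarily large on a nearly uniform horizon.

Since $K_{ij}$ is traceless, it only pairs with the traceless part $S_{ij}$ of $\partial_{(i}f\partial_{j)}y$, and
\begin{equation}
2S_{ij}S^{ij}=|\nabla f|^2|\nabla y|^2+\Big(1-\frac2d\Big)(\nabla f\cdot\nabla y)^2\le\Big(2-\frac2d\Big)|\nabla f|^2|\nabla y|^2\,.
\end{equation}
The Cauchy--Schwarz inequality applied to \eqref{B2} gives
\begin{equation}
\langle\cB,\Psi\rangle^2\le\Lambda\,\|\cA\|^2\oint\sqrt h\,\big(2K^{ij}K_{ij}+\Pi^A\Pi_A\big)\,.
\end{equation}
Choose $\Psi=\Psi_I(b)$. The left hand side is $\|\cB\|^4$. The last integral is at most $\|\cB\|^2$, since $\Psi_I(b)$ and $\cB$ have the same $K_{ij}$ and $\Pi$. So $\|\cB\|^2\le\Lambda\|\cA\|^2$. Using $\|\Psi_I\|^2=\|\cA\|^2+\|\cB\|^2$ and $\langle\Psi_I,\Psi_Q\rangle=\langle\cB,\Psi_Q\rangle$, we obtain for all $a$ and $b$
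\begin{equation}\label{angle}
\|\Psi_I(b)\|^2\le(1+\Lambda)\|\cA\|^2\,,\qquad \sin^2\vartheta\ge\frac1{1+\Lambda}\,,
\end{equation}
where $\vartheta$ is the angle between $\Psi_I(b)$ and $\Psi_Q(a)$. Since $\|\Psi_I+\Psi_Q\|\ge\|\Psi_Q\|\sin\vartheta$, \eqref{split} yields
\begin{equation}\label{key}
\cD\ \ge\ \frac{(\rho E+sT\zeta)\cdot T\bar\kappa_H\,(\rho E+sT\zeta)}{(1+\Lambda)\,(sT)^2}\,.
\end{equation}
For $\zeta=0$ this reads $\rho^2\bar\kappa_H\le(1+\Lambda)s^2T\sigma_H$. It extends to inhomogeneous horizons the bound on the Lorenz ratio noted for Q-lattices in \cite{DG14}.

\subsection{Strained crystals}

We apply \eqref{PD} twice. For $(E,\zeta)=(0,a)$ we have $(\hat E,s_\varphi)=(-\mu a,-ma)$, which shows that $T\bar\kappa_H$ is the dc conductivity of the operator $Q-m\dot\varphi$. This is exactly the operator that universal relaxation neglects. For $(E,\zeta)=(\mu a,a)$ we have $(\hat E,s_\varphi)=(0,-\chi a)$ and $\rho E+sT\zeta=wa$. Then \eqref{key} gives, for $w\neq0$, the matrix inequality
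\begin{equation}\label{main}
\mu^2\sigma_o+\mu\big(\gamma_1m+m\gamma_1^{\,T}\big)+mXm\;=\;T\bar\kappa_H\;\le\;(1+\Lambda)\Big(\frac{sT}{w}\Big)^2\chi X\chi\,.
\end{equation}

Fix a principal axis of $P$. In the rest of this section $P,m,\chi,\sigma_o,\gamma_1,X,\bar\kappa_H$ denote diagonal components along it, and $\mu,m\neq0$. Let $\cS$ and $\cU$ be the flows with $(\hat E,s_\varphi)=(1,0)$ and $(0,1)$. Then $\sigma_o=\|\cS\|^2$, $X=\|\cU\|^2$ and $\gamma_1=\langle\cS,\cU\rangle$, and \eqref{main} says that
\begin{equation}\label{beta}
\Big\|\,\cU+\frac\mu m\cS\,\Big\|\le\beta\,\|\cU\|\,,\qquad \beta=\sqrt{1+\Lambda}\;\frac{sT\,\chi}{|w\,m|}\,.
\end{equation}
We take the inner product with $\cU$, use the triangle inequality, and note that $\Upsilon X$ is the squared distance from $\cU$ to the line spanned by $\cS$. These three steps give
\begin{equation}\label{three}
\Big|1+\frac{\mu\gamma_1}{mX}\Big|\le\beta\,,\qquad \Bigg|1-\sqrt{\frac{\mu^2\sigma_o}{m^2X}}\Bigg|\le\beta\,,\qquad 0\le\Upsilon\le\beta^2\,.
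\end{equation}

Suppose that $\mu\rho$ and $P$ have finite nonzero limits as $T\to0$. Then \emph{all the relations \eqref{universal} become exact at low temperature, provided $(1+\Lambda)(sT)^2\to0$.} No scaling form of the infrared geometry is needed.

The condition on $\Lambda$ allows the horizon to remain strongly modulated. At fixed lattice, write $h_{ij}=s^{2/d}\hat h_{ij}$ and $Z=\bar Z(T)\hat Z$. Suppose that $\hat h$, $\hat Z$ and their inverses stay bounded in $C^1$, and that $\sqrt h\,n$ and $|\partial_A\ln Z|$ stay bounded. The standard gradient estimate for the equation defining $f$ gives $\partial_if=O(s^{2/d-1}/\bar Z)$. Hence $\Lambda(sT)^2=O(T^2s^{2/d}/\bar Z)$, which vanishes whenever $\bar Z\gg T^2s^{2/d}$.

\subsection{Homogeneous critical phases}

In the model of \cite{AAGM}, $\Lambda=0$ and both $\mu\rho$ and $P=k^2I_Y$ are positive. Using $\chi\le w+m$ in \eqref{three}, at every temperature
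\begin{equation}\label{allz}
1-\frac{\gamma_1^2}{\sigma_oX}\le(sT)^2\Big(\frac1{\mu\rho}+\frac1{k^2I_Y}\Big)^2\,.
\end{equation}
The horizon couplings $Z_h$ and $Y_h$ have dropped out. As in \cite{AAGM}, we take $\mu\rho$ and $k^2I_Y$ to have nonzero limits at $T=0$. The bound is then saturated, and the phonons relax into the heat current, in every phase with $sT\to0$. This includes $1\le z\le2$ and arbitrarily irrelevant deformations.

The exact rate follows from \eqref{homog}:
\begin{equation}
\Upsilon=\frac{(sT\chi)^2\,Z_h\,c}{(m^2Z_h+\rho^2P^2c)(\mu^2Z_h+w^2c)}\,.
\end{equation}
The critical phases of \cite{AAGM} have a hyperscaling violation exponent $\theta$ and two couplings of dimensions $\Delta_{A_o},\Delta_k\le0$. In them $s\sim T^{(2-\theta)/z}$, $Z_h\sim T^{(\theta-4+2\Delta_{A_o})/z}$ and $c\sim T^{(\theta-4+2\Delta_k)/z}$. Therefore
\begin{equation}
\Upsilon\sim T^{\,2\,(2+z-\theta+|\Delta_{A_o}-\Delta_k|)/z}\,.
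\end{equation}
The condition $z>2$ was obtained in \cite{AAGM} by asking that the difference $\sigma_oX-\gamma_1^2\sim T^{2(z-2+\Delta_{A_o}+\Delta_k)/z}$ vanish. We agree with this scaling. However, whenever the difference fails to vanish, $\sigma_oX$ and $\gamma_1^2$ diverge faster than it does. The mechanism is thus at work also in the phases where it seemed to be absent.

\subsection{Unstrained crystals}

For $P=0$ we have $m=sT$ and $\chi=w$, so $\beta\ge1$ and \eqref{three} no longer forces saturation. Let $\Psi_I$ and $\Psi_Q$ be the flows for a unit covector along the axis. From \eqref{inverse} and \eqref{split},
\begin{equation}
\cS=\frac{sT}\chi\,\Psi_I\,,\qquad \cU=-\frac\mu\chi\,\Psi_I-\Psi_Q\,.
\end{equation}
Since $\Upsilon$ is the squared sine of the angle between $\cS$ and $\cU$,
\begin{equation}
\Upsilon=\frac{\cR\sin^2\vartheta}{1+\cR\pm2\sqrt\cR\cos\vartheta}\,,\qquad \cR\equiv\frac{\chi^2\|\Psi_Q\|^2}{\mu^2\|\Psi_I\|^2}=\frac{T\bar\kappa_H}{\mu^2\sigma_o}\,,
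\end{equation}
where $\pm$ is the sign of $\mu$. The denominator lies between $\sin^2\vartheta$ and $(1+\sqrt\cR)^2$. With \eqref{angle} this gives
\begin{equation}\label{twosided}
\frac1{1+\Lambda}\,\frac{\cR}{(1+\sqrt\cR)^2}\ \le\ \Upsilon\ \le\ \cR\,.
\end{equation}
For bounded $\Lambda$, an unstrained crystal saturates the entropy bound if and only if $\cR\to0$.

Suppose now that $h_{ij}$, $\phi^A$ and $n$ converge in $C^1$ to constants, with $h$ nondegenerate, and that the lattice, $\mu$ and $\chi$ have nondegenerate limits. This describes a crystal whose modulation dies out in an AdS$_2\times\mathbb R^d$ infrared region. Then $\Lambda\to0$, and $\|\Psi_I\|$ stays bounded by \eqref{angle}. Let $a$ be the unit vector along the axis, and consider the admissible pair $\Psi'$ with
\begin{equation}
V'=\frac{s\,a}{4\pi\sqrt h}\,,\qquad J_H'=\rho\,a\,.
\end{equation}
Its $K'_{ij}$, $\Pi'$ and $\cE'$ tend to zero, while $\langle\Psi_Q,\Psi'\rangle=1$ by \eqref{recip}. So $\|\Psi_Q\|\ge1/\|\Psi'\|\to\infty$ and $\cR\to\infty$. From \eqref{twosided},
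\begin{equation}
\frac{\gamma_1^2}{\sigma_oX}\to0\,.
\end{equation}
The hypothesis $P\ne0$ therefore cannot be dropped from our low temperature result: this is the opposite extreme from saturation.

\section{Striped phases}\label{sec:stripes}

Take $d=2$ and a state that depends only on $x$ and is even in the second coordinate $y$. The horizon metric is $h_x(x)^2dx^2+h_y(x)^2dy^2$. We apply $E$, $\zeta$ and $s_\varphi$ along $x$ only. The derivation is unchanged, except that $V^y$ is fixed only up to a constant, which does not affect $\cD$.

For $e=0$, \eqref{cons} makes $J_H^x$ and $q=h_xh_yV^x$ constant, and $K^y{}_y=-K^x{}_x=V^xh_y'/h_y$. Then $\cD=N_0(J_H^x)^2-2N_1J_H^xq+(N_2+M)q^2$, with
\begin{equation}
N_k=\oint\frac{h_x\,n^k}{Z\,h_y}\,,\qquad M=\oint\frac{4(h_y'/h_y)^2+G_{AB}\phi^{A\prime}\phi^{B\prime}}{h_xh_y}\,.
\end{equation}
Minimizing $\cD-2EJ_H^x-8\pi T\zeta q$ gives the horizon conductivities of a one dimensional lattice \cite{BDG}, in the form
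\begin{equation}
\cD=\frac{E^2}{N_0}+\frac{(\tilde nE+4\pi T\zeta)^2}\Gamma\,,\qquad \tilde n=\frac{N_1}{N_0}\,,\qquad \Gamma=M+N_2-\frac{N_1^2}{N_0}\,.
\end{equation}
By \eqref{inverse}, the diffusivities are
\begin{equation}
\begin{split}
\chi^2\sigma_o&=\frac{m^2}{N_0}+\frac{(\tilde nm-4\pi T\rho)^2}\Gamma\,,\qquad\quad \chi^2X=\frac{\mu^2}{N_0}+\frac{(\tilde n\mu+4\pi T)^2}\Gamma\,,\\
\chi^2\gamma_1&=-\frac{\mu m}{N_0}-\frac{(\tilde nm-4\pi T\rho)(\tilde n\mu+4\pi T)}\Gamma\,.
\end{split}
\end{equation}

The shear viscosity is also explicit. The adiabatic shear is the Lie derivative along $2e_{xy}\,x\,\partial_y$, so no neighboring solution is needed. By reflection symmetry only $V^y(x)$ is excited, and
\begin{equation}
\cD=4\oint\frac{h_y^3}{h_x}\Big(e_{xy}+\frac12\partial_xV^y\Big)^2\,.
\end{equation}
At the minimum the bracket is proportional to $h_x/h_y^3$, and its average is $e_{xy}$. Equating the result to $4\eta^{xyxy}e_{xy}^2$, we find
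\begin{equation}
\eta^{xyxy}=\Big(\oint\frac{h_x}{h_y^3}\Big)^{-1}\,.
\end{equation}
For constant $h_x$ and $h_y$ this reduces to the anisotropic value $\frac s{4\pi}h_y^2/h_x^2$ of \cite{RS,JST}.

\section{Outlook}

Under assumptions (i)--(iii), one quadratic functional on the horizon gives the conductivity, phonon diffusivity, mixed coefficient and viscosity of any static crystal in the theory \eqref{action}. We worked at zero wavevector. Hydrodynamics then supplies the dispersion relations. For instance, shear sound in an isotropic crystal with shear modulus $G$ has $\mathrm{Im}\,\omega=-\frac12(GX+\eta/\chi)q^2$ at wavevector $q$ \cite{AJ}, and both terms are now fixed by equilibrium solutions.

Universal relaxation has a simple origin in this picture. In the rest frame of the crystal, heat is carried only by moving horizon entropy, so $Q-m\dot\varphi$ is suppressed by $sT$. In a strained crystal $m$ stays finite as $T\to0$, and the suppression forces $\dot\varphi\simeq Q/m$. In an unstrained one $m=sT$ is equally small, and the outcome depends on the friction of the horizon flow.

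We have not treated states with equilibrium currents, such as those produced by $F\wedge F$ couplings or magnetic fields. The models of \cite{AK} are of this kind. The absence of saturation reported there, with lattice pressure found to be negligible, fits our picture but is not covered by our derivation. It would also be useful to know whether Einstein's equations always force $\Lambda(sT)^2\to0$, and to test \eqref{eta} against a numerical computation of the stress correlator.

\appendix

\section{The dc solution}\label{app:dc}

Apply the sources \eqref{sources} and \eqref{balance}, with $E$, $\zeta$ and $e$ proportional to $e^{-i\omega t}$. For small $\omega\neq0$ the ingoing solution has three properties. It has $\pi=0$, by \eqref{ward}. It does not change the charge per cell, by conservation. It does not change the entropy per cell, because \eqref{c1} gives $K=0$.

By (iii) this solution has a Laurent expansion in $\omega$. Its $\omega^0$ coefficient $\tilde\Psi$ is a solution polynomial in $v$ with the same three properties. The sources of $\tilde\Psi$ are
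\begin{equation}
\delta A_i=-t\hat E_i\,,\qquad \delta g_{ti}=-t\zeta_i\,,\qquad \delta g_{ij}=2t\,e_{ij}\,,
\end{equation}
together with a constant $s_\varphi$. A uniform boundary value of $\delta A_t$ is pure gauge and is not counted as a source.

It follows that $\partial_v\tilde\Psi-\delta_0$ is source free and carries no $\pi$, charge or entropy. A boost with velocity $u$ carries $\pi=\chi u$. So by (iii), after a gauge transformation polynomial in $v$, the difference $\partial_v\tilde\Psi-\delta_0$ is a translation by some constant $u$.

For $e=0$, neither $\delta_0$ nor a translation carries an averaged current, and $\delta_0$ does not displace the pattern. Hence $J$ and $\dot\varphi=u$ are constant in $\tilde\Psi$. A pole at $\omega=0$ would produce a positive power of $t$, so these constants are the $\omega\to0$ limits of the ac response. In the same way, for $E=\zeta=0$ the stress in $\tilde\Psi$ is linear in $t$ and equals the $\omega^0$ term of \eqref{kuboeta}, namely $-(Ct+\eta)e$.

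The boost is generated by $-v\,u^i\partial_i-(u\cdot x)\partial_v$, combined with $\delta A=\mu\,u_idx^i$ \cite{DGGZ}. It is regular, periodic and source free, and its $v$ derivative is the translation by $u$. It carries $J=\rho u$ and $Q=mu$, and it leaves the averaged stress, charge and entropy unchanged. Subtracting it from $\tilde\Psi$ gives \eqref{dc}.

Finally, the gauge \eqref{GN} is compatible with \eqref{dc}. A radial shift $\xi^r$ changes $g^{rr}$ on the horizon by $2(\kappa-\partial_v)\xi^r$. This operator is invertible on polynomials in $v$ and at small $\omega$, so the horizon can be kept at $r=0$. The conditions $\delta g_{ra}=0$ are then radial ordinary differential equations for a vector field that vanishes at $r=0$. We solve them first for $\delta_0$ and then for $\delta_1$. Such vector fields do not change the horizon data, and they can be cut off away from the horizon.

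\section{The symplectic flux}\label{app:flux}

\subsection{At the boundary}

The conjugate pairs $(p,q)$ are $(\sqrt{-g}J^a,A_a)$, $(\frac12\sqrt{-g}T^{ab},g_{ab})$, and the scalar expectation values with their sources. The pair $(\sqrt{-g}J^t,A_t)$ does not contribute, since the charge per cell is fixed.

Take $e=0$. The scalars do not contribute, because $\delta_0$ changes neither their sources nor their expectation values. We have $\delta_0A_i=-\hat E_i$, $\delta_0g_{ti}=-\zeta_i$, $\delta_0J^i=0$ and $\oint\delta_0T^{ti}=-\tau^{ij}\zeta_j$. Labelling the currents of $\Psi$ by a subscript, \eqref{flux} becomes
\begin{equation}
\cP=\hat E\cdot J_\Psi+\zeta_i\Big(\oint\delta_\Psi T^{ti}+t\,\tau^{ij}\zeta_j\Big)=\hat E\cdot J_\Psi+\zeta\cdot\pi_\Psi\,.
\end{equation}
By appendix \ref{app:dc}, $J_\Psi=J-\rho\dot\varphi$ and $\pi_\Psi=-\chi\dot\varphi$. Since $s_\varphi=-\rho\hat E-\chi\zeta$, this gives $\cP=\hat E\cdot J+s_\varphi\cdot\dot\varphi$. Inserting \eqref{kubo} with $\pi=0$ yields the first line of \eqref{Pbdy}.

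For $E=\zeta=0$ only the spatial metric contributes:
\begin{equation}
\cP=\tfrac12\big[-(Ce)\cdot2te+(Ct+\eta)e\cdot2e\big]=\eta^{ijkl}e_{ij}e_{kl}\,.
\end{equation}

\subsection{At the horizon}

The boundary term on a null surface is known \cite{Parattu,HF}. We rederive it in our gauge. In \eqref{GN}, $\sqrt{-g}=\sqrt h$, and the nonzero components of the inverse metric are $g^{vr}=1$, $g^{ri}=V^i$, $g^{rr}=U$ and $g^{ij}=h^{ij}$. Extend $\ell$ off the horizon by $\ell_a=\partial_ar$, so that $\delta\ell=\delta V^i\partial_i+\delta U\partial_r$. The Einstein--Hilbert boundary term is
\begin{equation}
\sqrt h\,\ell^a\big(\nabla^b\delta g_{ab}-g^{bc}\nabla_a\delta g_{bc}\big)=-\partial_b(\sqrt h\,\delta\ell^b)+\sqrt h\,\delta g^{ab}\,\nabla_a\ell_b-2\sqrt h\,\ell^a\partial_a\delta\ln\sqrt h\,.
\end{equation}
In this equation $\nabla$ is the spacetime connection and $\delta g^{ab}$ is the variation of the inverse metric. At $r=0$, up to tangential total derivatives, the three terms on the right are
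\begin{equation}
-2\sqrt h\,\delta\kappa\,,\qquad \sqrt h\,\big(2\Omega_i\delta V^i-K^{ij}\delta h_{ij}\big)\,,\qquad 2K\delta\sqrt h\,.
\end{equation}
Dropping the total variation $-2\delta(\kappa\sqrt h)$ and adding the matter fields, we get
\begin{equation}
\begin{split}
\sum p\,\delta q={}&-\sqrt h\,K^{ij}\delta h_{ij}-\sqrt h\,\Pi_A\delta\phi^A+2(\kappa+K)\,\delta\sqrt h\\
&+\sqrt h\,n\,\delta A_v+2\sqrt h\,\Omega_i\delta V^i+J_H^i\delta A_i\,.
\end{split}
\end{equation}
The perturbation $\delta_0$ leaves $K_{ij}$, $\Pi$, $V$, $A_v$ and $J_H^i$ equal to zero, and it has $\delta_0\Omega_i=\kappa\zeta_i$ and $\delta_0A_i=-E_i$. Inserted in \eqref{flux}, these six terms give the six terms of \eqref{Phor}, in the same order. The third also produces $2\,\delta_e\kappa\oint\delta_1\sqrt h$. This vanishes because $\Psi$ does not change the entropy per cell.

\end{document}
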